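\documentclass[prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}[1]{\langle #1\rangle}

\begin{document}

\title{Radiation of pions, Galileons and Born--Infeld photons:\\
a classical double copy to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical double copy for radiation from interacting point-particles is known through next-to-leading order, both between gauge theory and gravity and between pions and Galileons. We construct a double copy for the scalar theories that holds to all orders, for any number of massive particles and in any dimension $d\geq4$. Two replacement rules assign to each color factor a polynomial numerator obeying the same Jacobi identities. Applied once to bi-adjoint scalar radiation, they give the pion radiation of color dipoles. Applied twice, they give the special Galileon radiation of quadrupoles. Applied to Yang--Mills radiation, they give the Born--Infeld radiation of electric dipoles. The relations hold for the integrands, up to contact terms, and include all self-interactions of the fields and the full recoil of the sources.
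\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gauge theory amplitudes can be arranged so that their kinematic numerators obey the same identities as their color factors. Trading color factors for numerators then produces gravitational amplitudes \cite{BCJ}. This double copy has classical counterparts, both for exact solutions \cite{MOW} and for the radiation of point-particles \cite{GR,GPT}. Shen \cite{Shen} gave the latter a sharp form. One writes bi-adjoint scalar radiation as a bilinear $\sum C_i\K_{ij}\tilde C_j$ in two sets of color factors, and looks for Jacobi-satisfying numerators that give gauge theory when they replace one set and gravity when they replace both. Such numerators have been found through next-to-leading order \cite{Shen,ShiPlefka}. We know of no all-order construction in the literature for particles that both generate the field and respond to it.

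The amplitudes of the non-linear sigma model (NLSM) also obey color-kinematics duality. Their double copy with themselves is the special Galileon, and with Yang--Mills theory it is Born--Infeld theory \cite{ChenDu,CHY,CheungShen}. Carrillo Gonz\'alez, Penco and Trodden \cite{CPT} brought the scalar part of this web into the classical setting, by mapping bi-adjoint radiation to pion radiation and then to Galileon radiation. Their map reaches next-to-leading order. It consists of separate lists of replacements for each order and for each of the two steps, and the Galileon self-interaction does not contribute at the order considered. They left open the extension to orders where it does, and to other theories such as Born--Infeld.

More is known when the sources are not dynamical. Cheung and Mangan \cite{CM} showed that the chiral current obeys the bi-adjoint field equation with one color algebra replaced by vector fields. The same replacement gave them equations for the special Galileon and Born--Infeld theories, which they checked against amplitudes through eight and six points respectively. Their sources are placed at infinity. Yang--Mills equations for vector fields go back to Ref.~\cite{MN}. For probe particles, the action of a kinematic algebra on phase space, with momentum playing the role of color charge, has been developed in self-dual backgrounds \cite{IP} and in connection with Born--Infeld theory \cite{Kim}. We use all of these ideas.

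In this paper we supply the missing ingredient, which is the kinematic counterpart of the source term of a recoiling particle, and prove that it leads to a double copy at every order. Our observable is the on-shell current. If a field obeys $\square\phi=\J$, the wave that reaches infinity with momentum $k$ is determined by $\J(k)$ at $k^2=0$. At order $\lambda^n$ in the coupling, $\J(k)$ is an integral over the momenta $q_1,\dots,q_n$ given up by $n$ worldlines, with $k=\sum q_\alpha$. From now on $\J$ denotes the integrand. Leading order is $n=2$ and next-to-leading order is $n=3$.

\subsection{Summary of results}

Besides its momentum $p$, a particle may carry color charges $c,\tilde c$ and arbitrary constant vectors $w,\tilde w$. With $P=p+w$ and $\tilde P=p+\tilde w$, the worldline Hamiltonians of our five theories are
\begin{subequations}\label{Hs}
\begin{align}
H_{\rm BS}&=p^2-m^2+c^a\tilde c^{\tilde a}\,\Phi^{a\tilde a}\,,\\
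H_{\rm NLSM}&=p^2-m^2+c^aP^\mu\,j^a_\mu\,,& j_\mu&=U^{-1}\partial_\mu U\,,\\
H_{\rm SG}&=p^2-m^2+P_\mu\tilde P_\nu\,(g^{\mu\nu}-\eta^{\mu\nu})\,,& g_{\mu\nu}&=\eta_{\mu\nu}+\partial_\mu\partial_\nu\pi\,,\\
H_{\rm YM}&=(p+c^aA^a)^2-m^2\,,\\
H_{\rm BI}&=\big(p+(E-1)P\big)^2-m^2\,,& E&=(1+F)^{-1}\,.
\end{align}
\end{subequations}
Here $g^{\mu\nu}$ is the inverse of $g_{\mu\nu}$. All other indices are moved with $\eta={\rm diag}(+,-,\dots,-)$. The field actions are the standard ones and are given below.

Every color factor $C_i$ in these theories is a rooted tree built from two kinds of vertex: the Lie bracket, and a worldline vertex
\begin{equation}
M_\alpha(V_1,\dots,V_r)=c_\alpha\,(c_\alpha\cdot V_1)\cdots(c_\alpha\cdot V_r)\,,\qquad r\geq0\,. \label{M}
\end{equation}
Each particle label $\alpha$ occurs once. The numerator $N_i^\mu$ is the same tree evaluated on vectors. If the inputs of a vertex are vectors $v_l$ carrying momenta $k_l$, the rules are
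\begin{subequations}\label{rules}
\begin{align}
[V_1,V_2]&\;\to\; i(v_1\cdot k_2)\,v_2-i(v_2\cdot k_1)\,v_1\,,\label{rule1}\\
M_\alpha(V_1,\dots,V_r)&\;\to\;(k'\cdot\Xi)\,Q_\alpha-(k'\cdot Q_\alpha)\,\Xi\,,\label{rule2}
\end{align}
\end{subequations}
where the outputs carry momenta $k_1+k_2$ and $k'=q_\alpha+\sum_lk_l$, and
\begin{equation}
\Xi=q_\alpha\prod_{l}(P_\alpha\cdot v_l)-\sum_l(Q_\alpha\cdot k_l)\,v_l\prod_{l'\neq l}(P_\alpha\cdot v_{l'})\,,\qquad
\begin{aligned}P_\alpha&=p_\alpha+w_\alpha\,,\\ Q_\alpha&=p_\alpha-w_\alpha\,.\end{aligned}
\end{equation}
We write $\tilde N_i$ for the numerators with $w$ replaced by $\tilde w$. The first rule is that of Ref.~\cite{CM}, and the second is new.

\begin{theorem}
Let $d\geq4$ and $n\geq2$. Write the bi-adjoint and Yang--Mills currents as $\J_{\rm BS}=\sum C_i\K_{ij}\tilde C_j$ and $\J_{\rm YM}^\mu=\sum C_i\mathcal{Y}_i^\mu$. Then, at $k^2=0$ and for any polarization with $\varepsilon\cdot k=0$,
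\begin{subequations}
\begin{align}
\textstyle\sum_{ij}C_i\,\K_{ij}\,N_j^\mu&\simeq ik^\mu\,\J_{\rm NLSM}\,,\label{T1}\\
\textstyle\sum_{ij}\tilde N_i^\nu\,\K_{ij}\,N_j^\mu&\simeq k^\mu k^\nu\,\J_{\rm SG}\,,\label{T2}\\
\textstyle\sum_{i}N_i^\mu\,(\varepsilon\cdot\mathcal{Y}_i)&\simeq ik^\mu\,(\varepsilon\cdot\J_{\rm BI})\,.\label{T3}
\end{align}
\end{subequations}
The sign $\simeq$ means equality up to contact terms, as defined in Section \ref{pert}.
\end{theorem}

Contact terms describe worldlines that touch, and do not contribute at non-zero impact parameter. We draw attention to three aspects of the result.
\begin{enumerate}
\item {\bf Color-kinematics duality.} The rule \eqref{rule1} is a Lie bracket, and \eqref{rule2} is symmetric and multilinear. The numerators are therefore polynomials that satisfy every antisymmetry and Jacobi relation of the $C_i$, even off shell. The same rules serve at every order and in all three maps.
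\item {\bf Self-interactions.} All five theories have the same coupling $\lambda$. The quartic Galileon vertex enters at $n=3$, together with the quartic pion vertex, and all higher orders are included.
\item {\bf Couplings to the particles.} As in Ref.~\cite{CPT}, pions couple to a color dipole, here $c^aw^\mu$. It comes with a minimal coupling and a polarizability of fixed size. The Galileon couples to the quadrupole $w^{(\mu}\tilde w^{\nu)}$, rather than conformally as in Ref.~\cite{CPT}. This is unavoidable if the same numerators are used in both steps, because a dipole emits with amplitude $w\cdot q$ and its double copy must then emit with amplitude $(w\cdot q)(\tilde w\cdot q)$. We make no claim about the conformal coupling at higher orders.
\end{enumerate}

Section \ref{BS} sets up perturbation theory for the bi-adjoint scalar, and Section \ref{NLSM} treats the pions. We prove \eqref{T1} in Section \ref{single}. Section \ref{SG} describes the special Galileon, and Sections \ref{double} and \ref{BI} prove \eqref{T2} and \eqref{T3}. Section \ref{end} discusses consequences and limitations.

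\section{Bi-adjoint scalar radiation}\label{BS}

Each particle has the action $-\int(p\cdot\ud x+\Theta-H\,\ud s)$, where $\Theta$ is the symplectic potential of its color variables and the einbein has been set to one. The bi-adjoint field has the Lagrangian $\lambda^{-1}[\frac12(\partial\Phi)^2-\frac16f^{abc}\tilde f^{\tilde a\tilde b\tilde c}\Phi^{a\tilde a}\Phi^{b\tilde b}\Phi^{c\tilde c}]$, so that
\begin{equation}
\square\Phi^{a\tilde a}+\tfrac12f^{abc}\tilde f^{\tilde a\tilde b\tilde c}\Phi^{b\tilde b}\Phi^{c\tilde c}=\lambda\s{c^a\tilde c^{\tilde a}}\,,\qquad
\s{f}\equiv\sum_\alpha\int\ud s\,f\,\delta^d\big(x-x_\alpha(s)\big)\,. \label{BSeom}
\end{equation}
With $\Phi=2y\varphi$, $\lambda=4y^2$ and $s\to s/2$, this is the theory of Refs.~\cite{GPT,Shen,CPT}. We will often use
\begin{equation}
\partial_\mu\s{f\dot x^\mu}=\s{\dot f}\,.\label{parts}
\end{equation}

Let $\g$ be the color algebra, and define $\bar c(V)=c\cdot V$ for $V\in\g$. In all three colored theories the worldline equations are $\dot x=\partial H/\partial p$ and
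\begin{equation}
\dot c=-[\xi,c]\,,\qquad \dot{\bar c}(V)=\bar c([\xi,V])\,,\qquad \dot p_\mu=-\bar c(\partial_\mu\xi)\,,\qquad \xi=\partial H/\partial c\,.\label{wl}
\end{equation}
Here and below, $\partial_\mu$ acts only on fields, with worldline coefficients held fixed. The Hamiltonians contain the charge only through $\bar c$, and the sources are linear in $c$. The equations therefore make sense for any Lie algebra, with $c\in\g$ and $\bar c\in\g^*$ independent. This matters because we will use an algebra for which no invariant metric is assumed.

\subsection{Perturbative solutions}\label{pert}

As usual \cite{Shen}, the integrand at order $\lambda^n$ is computed with $n$ distinct particles, each used once. The physical field is obtained by integrating with the measure
\begin{equation}
\frac1{n!}\prod_{\alpha=1}^n\frac{\ud^dq_\alpha}{(2\pi)^d}\,2\pi\delta(2p_\alpha\cdot q_\alpha)\,e^{-iq_\alpha\cdot b_\alpha}\label{measure}
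\end{equation}
and retarded propagators, and letting each label run over the physical particles. Here $p_\alpha$ is the initial momentum and $b_\alpha$ the impact parameter.

We isolate the integrand with nilpotent parameters, $t_\alpha^2=0$, as in the perturbiner method \cite{RS}. Label a point of a worldline by its unperturbed position $b$, so that $\ud/\ud s=2p_\alpha\cdot\partial/\partial b$, and replace the sources by
\begin{equation}
\s{f}=\sum_\alpha t_\alpha\int\ud^db\;e^{iq_\alpha\cdot b}f(b)\,\delta^d\big(x-x_\alpha(b)\big)\,,\qquad p_\alpha\cdot q_\alpha=0\,.\label{source}
\end{equation}
Equation \eqref{parts} still holds. Fields and worldline deviations become finite sums over sets $T$ of particles. The term with support $T$ is proportional to $\prod_{\alpha\in T}t_\alpha$ and to a plane wave of momentum $k_T=\sum_{\alpha\in T}q_\alpha$. On worldline $\alpha$ only sets without $\alpha$ matter, and the term with $T=\emptyset$ is the initial value.

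The equations of motion determine these terms uniquely by recursion. Each step multiplies terms with disjoint supports and divides by $k_T^2$ or by $p_\alpha\cdot k_T$. The current $\J$ is $-k^2$ times the coefficient of the field with full support. Sources and products of fields have no pole at $k^2=0$, so adding them to a field does not change its on-shell current.

Call a term {\it localized} if none of its denominators involves $q_\alpha$, for some $\alpha$ in its support. Sources are localized, and remain so when differentiated or multiplied by fields. Call it a {\it contact term} if, for some pair $\alpha\neq\beta$ in its support, all of its denominators are invariant under
\begin{equation}
q_\alpha\to q_\alpha+\ell\,,\qquad q_\beta\to q_\beta-\ell\,,\qquad \ell\cdot p_\alpha=\ell\cdot p_\beta=0\,.\label{shift}
\end{equation}
For a worldline variable the pair may include the particle itself. We use the same names for sums of such terms. A contact term is polynomial in $\ell$, so its integral with \eqref{measure} is supported where the two unperturbed worldlines intersect. If both labels refer to the same physical particle, the integral is scaleless and vanishes in dimensional regularization.

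\begin{lemma}\label{Lcontact}
A product of two localized fields is a contact term, and so is a localized field evaluated on a worldline. A configuration that has the correct initial values and obeys the equations of motion up to contact terms agrees with the solution up to contact terms.
\end{lemma}
\begin{proof}
In the first two cases there are two particles whose momenta appear in no denominator. A contact term remains one when multiplied by a term with disjoint support, which involves neither $q_\alpha$ nor $q_\beta$. Any later denominator either contains $q_\alpha+q_\beta$, or is $p_\beta\cdot k_T$ on worldline $\beta$ (or the same with $\alpha\leftrightarrow\beta$). Both are invariant under \eqref{shift}. The last statement follows by induction on $|T|$.
\end{proof}

Iterating \eqref{wl} shows that the source of particle $\alpha$ is a sum of terms
\begin{equation}
[V_1',[\dots,[V'_{r'},c_\alpha]]]\;\bar c_\alpha(V_1)\cdots\bar c_\alpha(V_r)=[V_1',[\dots,[V'_{r'},M_\alpha(V_1,\dots,V_r)]]]\,,\label{trees}
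\end{equation}
where the $V$'s come from other particles. By induction, all color factors are the trees described in the Introduction, and their coefficients do not depend on the algebra or on the charges. This gives $\J_{\rm BS}=\sum C_i\K_{ij}\tilde C_j$, and the argument applies equally to the other colored theories.

For $n=2$ the trees are $C_1=c_1(c_1\cdot c_2)$, $C_2=c_2(c_1\cdot c_2)$ and $C_3=[c_1,c_2]$. With $\omega_\alpha=p_\alpha\cdot k$, one finds \cite{GPT}
\begin{equation}
\J_{\rm BS}=-\lambda^2\frac{C_3\tilde C_3}{q_1^2q_2^2}-\lambda^2\left[\frac1{q_2^2}\left(\frac{k\cdot q_2}{2\omega_1^2}\,C_1\tilde C_1-\frac{i}{2\omega_1}\big(C_3\tilde C_1+C_1\tilde C_3\big)\right)+(1\leftrightarrow2)\right].\label{BS2}
\end{equation}

\section{Non-linear sigma model radiation}\label{NLSM}

The pion Lagrangian is $j^a_\mu j^{a\mu}/2\lambda$, with $U=e^\phi$. The particles obey \eqref{wl} with $\xi=P\cdot j$, and
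\begin{equation}
\dot x=P+R\,,\qquad R\equiv p-w+Z\,,\qquad Z^\mu\equiv\bar c(j^\mu)\,.
\end{equation}
The action is invariant under $G_L\times G_R$, with $c$ in the adjoint of $G_R$. It is also Lorentz invariant if $w$ is regarded as a worldline variable that a Lagrange multiplier keeps constant.

Under $\delta j_\mu=D_\mu\epsilon\equiv\partial_\mu\epsilon+[j_\mu,\epsilon]$, the Hamiltonian changes by $\frac{\ud}{\ud s}\big(\bar c(\epsilon)\big)-\bar c(R\cdot\partial\epsilon)$. The field equations are thus
\begin{equation}
F_{\mu\nu}[j]\equiv\partial_\mu j_\nu-\partial_\nu j_\mu+[j_\mu,j_\nu]=0\,,\qquad \partial_\mu j^\mu=\partial_\mu S^\mu\,,\qquad S^\mu=\lambda\s{cR^\mu}\,.\label{NLSMeom}
\end{equation}
From \eqref{wl} we also obtain
\begin{equation}
\dot R_\mu=R\cdot\partial Z_\mu+P^\nu\bar c(F_{\nu\mu})=R\cdot\partial Z_\mu\,.\label{Rdot}
\end{equation}

\subsection{Perturbative solutions}

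Equations \eqref{NLSMeom} fix the curl and the divergence of $j$, so they determine it recursively. Since $j=\partial\phi+O(\phi^2)$, the on-shell current of $j^\mu$ is $ik^\mu\J_{\rm NLSM}$, where $\J_{\rm NLSM}$ is the current of $\phi$.

To see what the coupling describes, write $H=(p+Z/2)^2-m^2+w\cdot Z-Z^2/4$. The three field-dependent terms are a minimal coupling to the connection $j/2$, a dipole coupling and a polarizability. Rotating the color charge by $U^{1/2}$ gives
\begin{equation}
H=p^2-m^2+c\cdot(w\cdot\partial\phi)-\tfrac14\,c\cdot[\phi,p\cdot\partial\phi]-\tfrac14(c\cdot\partial\phi)^2+O(\phi^3)\,.
\end{equation}
The field of a single particle is $i\lambda(w\cdot q)c/q^2$. There is no cubic pion vertex, so the leading radiation comes from the quadratic terms in $H$ and from two dipole vertices:
\begin{equation}
\J_{\rm NLSM}=-\lambda^2\,\frac{(w_2\cdot q_2)\Upsilon_1}{2\omega_1q_2^2}\Big(C_3+i\frac{k\cdot q_2}{\omega_1}C_1\Big)+(1\leftrightarrow2)\,,\quad
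\Upsilon_1=\omega_1^2-(w_1\cdot k)(w_1\cdot q_2)\,.\label{NLSM2}
\end{equation}

\section{Single copy: bi-adjoint scalar to non-linear sigma model}\label{single}

All three proofs follow the same plan. We translate the replacement $C_i\to N_i$ into a replacement in the equations of motion. We then solve the new equations using the solution of the target theory, and invoke Lemma \ref{Lcontact}.

\subsection{Replacements in the equations of motion}

\begin{lemma}\label{Ldict}
In the solution of any of the colored theories, replace each color factor of $\g$ by its numerator. The result solves the equations of motion with the following changes.
\begin{itemize}
\item[(a)] Fields with values in $\g$ become vector fields on spacetime, with the Lie bracket.
\item[(b)] The position of a particle becomes $X$, whose velocity is the previous expression for $\dot x$ plus $\xi(X)$. The functional $\bar c$ becomes
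\begin{equation}
\bar c(V)=P_\nu V^\nu(X)+\theta_\nu\,Q\cdot\partial V^\nu(X)\,,\qquad P=p+w\,.\label{cbar}
\end{equation}
The particle carries a vector $Q$, a frame $e_\rho$ and a covector $\theta$, with initial values $p_\alpha-w_\alpha$, $\delta_\rho^\mu$ and $\vartheta$. They are transported according to
\begin{equation}
\dot Q=Q\cdot\partial\xi\,,\qquad \dot e_\rho=e_\rho\cdot\partial\xi\,,\qquad \dot\theta_\mu=-\theta_\nu\partial_\mu\xi^\nu\,.\label{transport}
\end{equation}
\item[(c)] A source $\s{fc}$ becomes the vector field
\begin{equation}
\delta^\rho\,\partial_\nu\s{f\,(e_\rho^\nu Q^\mu-e_\rho^\mu Q^\nu)}\,,\qquad
\delta^\rho\equiv\Big(\frac{\partial}{\partial b_\rho}+\frac{\partial}{\partial\vartheta_\rho}\Big)\Big|_{\vartheta=0}\,,\label{ksource}
\end{equation}
where $\delta^\rho\s{f}\equiv\s{\delta^\rho f}-\partial_\kappa\s{f\,\delta^\rho X^\kappa}$.
\end{itemize}
\end{lemma}
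\begin{proof}
Take $\g$ to be the divergence-free vector fields on a second copy of spacetime, with coordinate $x'$. To a point $z$ of that space attach the functional \eqref{cbar}, evaluated at $z$ and with $P$ an independent variable, and the distributions
\begin{equation}
c_\rho^\mu(x')=\partial'_\nu\big[(e_\rho^\nu Q^\mu-e_\rho^\mu Q^\nu)\,\delta^d(x'-z)\big]\,.
\end{equation}
These obey the charge equations in \eqref{wl} if $\dot z=\xi(z)$, $\dot P_\mu=-\bar c(\partial'_\mu\xi)$, and \eqref{transport} holds. For $\bar c$ this follows by differentiating \eqref{cbar}. For $c_\rho$ it follows because the expression in brackets is a bivector density carried by the flow of $\xi$, and its divergence is carried in the same way.

By \eqref{trees}, the initial charges of a particle enter the solution only through one vertex $M_\alpha$. We may therefore superpose initial charges in the source, and $M_\alpha$ is superposed accordingly. Start at $z=b'$, with $P=P_\alpha$ and the initial values in (b), and apply
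\begin{equation}
\int\ud^db'\,e^{iq_\alpha\cdot b'}\Big(\frac{\partial}{\partial b'_\rho}+\frac{\partial}{\partial\vartheta_\rho}\Big)\Big|_{\vartheta=0}
\end{equation}
to $c_\rho\prod_l\bar c(V_l)$, where $V_l=v_le^{ik_l\cdot x'}$. The first derivative integrates by parts to $-iq_\alpha^\rho$, so the two derivatives together produce $-i\Xi^\rho$. The divergence produces $ik'_\nu$. The result is \eqref{rule2} times $e^{ik'\cdot x'}$. Likewise, \eqref{rule1} is the Lie bracket of two plane waves.

Thus a color factor with support $T$ becomes its numerator times $e^{ik_T\cdot x'}$, and all fields depend only on $x+x'$. It follows that $\dot P=\dot p$, that the worldline equations involve the positions only through $X=x+z$, and that all deviations from initial values depend only on $b+b'$. Performing the integral over $b-b'$ with one of the two delta functions leaves \eqref{ksource}.
\end{proof}

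The variation $\delta^\rho$ is taken at fixed fields, since $t_\alpha^2=0$. The covectors $\theta^\rho\equiv\delta^\rho\theta$ form the coframe dual to $e_\rho$, because the pairing is conserved by \eqref{transport}:
\begin{equation}
e_\rho^\mu\,\theta^\rho_\nu=\delta^\mu_\nu\,.\label{dual}
\end{equation}
When the index $\rho$ plays no role we write $\delta$ and $\theta$ for $\delta^\rho$ and $\theta^\rho$. The individual variations of $e_\rho$ and $Q$ depend on the history of the particle, but the combinations in \eqref{ksource} are simple.

\begin{lemma}\label{Lsym}
Suppose that the components of transported vectors in some frame field obey $\dot V^\nu=\Omega^\nu{}_\kappa V^\kappa$, and that $\delta\Omega^\nu{}_\kappa=\theta_\sigma W^{\sigma\nu}{}_\kappa$ with $W$ symmetric in $\sigma,\nu$. Then, in these components,
\begin{equation}
e_\rho^\sigma\,\delta^\rho Q^\nu=e_\rho^\nu\,\delta^\rho Q^\sigma\,,\qquad \delta^\rho e_\rho^\nu=e_\rho^\nu\,\delta^\rho\log\det e\,.\label{sym}
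\end{equation}
In particular, if the frame is the coordinate frame and $\partial\cdot\xi\simeq0$, then $\delta^\rho(e_\rho^\nu Q^\mu-e_\rho^\mu Q^\nu)\simeq0$.
\end{lemma}
\begin{proof}
Let $V$ be $Q$ or one of the $e_\tau$, and set $Y^{\sigma\nu}=e^\sigma_\rho\delta^\rho V^\nu$. By \eqref{dual},
$\dot Y^{\sigma\nu}=\Omega^\sigma{}_\kappa Y^{\kappa\nu}+\Omega^\nu{}_\kappa Y^{\sigma\kappa}+W^{\sigma\nu}{}_\kappa V^\kappa$.
The antisymmetric part obeys a homogeneous equation and starts at zero, so it vanishes. For $V=Q$ this is the first identity. For $V=e_\tau$, contraction with $\theta^\tau_\sigma$ gives the second. In the coordinate frame $\frac{\ud}{\ud s}\log\det e=\partial\cdot\xi$, which gives the last statement.
\end{proof}

\subsection{Proof of the single copy}

Applying Lemma \ref{Ldict} to the second color of \eqref{BSeom} gives
\begin{equation}
\square\Phi^\mu+[\Phi^\nu,\partial_\nu\Phi^\mu]=\lambda\,\delta^\rho\partial_\nu\s{c\,(e_\rho^\nu Q^\mu-e_\rho^\mu Q^\nu)}\,,\label{copy1}
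\end{equation}
where the bracket and the charge belong to the remaining color. We claim that $\Phi\simeq j-S$, with $j$ and $S$ taken from the pion solution.

Since $S$ is localized, we may solve the worldline equations in the field $j$. They consist of $\dot X=2p+Z$, the transport of $Q,e_\rho,\theta$ by the vector field $Z=\bar c(j)$, and \eqref{wl} for the remaining color with
\begin{equation}
\xi=P\cdot j+\theta_\nu\,Q\cdot\partial j^\nu\,.
\end{equation}
At $\vartheta=0$ these are the equations of Section \ref{NLSM}. Moreover $Q=R$ by \eqref{Rdot}, so $\dot X=P+Q$.

We next show that the variation of the trajectory is
\begin{equation}
\delta X^\mu=\theta^\mu\,,\quad \delta p=\dot\theta\,,\quad \delta c=-[B,c]\,,\quad \delta\bar c(V)=\bar c([B,V])\,,\qquad B\equiv\theta\cdot j\,.\label{var1}
\end{equation}
The initial values are correct, so it suffices to check the linearized equations. Those for $c$ and $\bar c$ hold because
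\begin{equation}
\delta\xi-\dot B-[\xi,B]=\theta^\sigma P^\nu F_{\sigma\nu}[j]=0\,.\label{key}
\end{equation}
This is an identity in the argument of $j$ at fixed worldline coefficients, and can be differentiated. Since $\dot\theta_\mu=-\bar c(\partial_\mu B)$, the linearized equation for $p_\mu$ is the result of applying $\bar c\circ\partial_\mu$ to \eqref{key}. Finally, flatness gives $\delta Z^\mu=\theta^\sigma\bar c(D_\sigma j^\mu)=\theta_\sigma\partial^\mu Z^\sigma=-\dot\theta^\mu$. Hence $\delta\dot X=2\delta p+\delta Z=\dot\theta$, as required.

Lemma \ref{Lsym} now applies with $W^{\sigma\nu}{}_\kappa=\bar c(D^\sigma\partial_\kappa j^\nu)$. Indeed $W^{\sigma\nu}{}_\kappa-W^{\nu\sigma}{}_\kappa=\bar c(\partial_\kappa F^{\sigma\nu})=0$, and $\partial\cdot Z\simeq0$ because $\partial\cdot j$ is localized. Only $c$ and $X$ then need to be varied in \eqref{copy1}. By \eqref{dual} and \eqref{var1}, its right-hand side is
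\begin{equation}
\simeq-\partial_\nu(D^\nu S^\mu-D^\mu S^\nu)\,.
\end{equation}
On the other hand, $\Phi=j-S$ is divergence-free, so the left-hand side is $\partial_\nu F^{\nu\mu}[\Phi]$, with
\begin{equation}
F^{\nu\mu}[j-S]=-(D^\nu S^\mu-D^\mu S^\nu)+[S^\nu,S^\mu]\,.
\end{equation}
The last term is a contact term. Lemma \ref{Lcontact} gives $\Phi\simeq j-S$, and taking on-shell currents proves \eqref{T1}.

The proof works for any $\g$, $c_\alpha$ and $\bar c_\alpha$. Take $\g$ to be the free Lie algebra on the $c_\alpha$, and the $\bar c_\alpha$ to be generic. The only linear relations among the $C_i$ are then antisymmetry and the Jacobi identity. Therefore \eqref{T1} remains true when the $C_i$ are replaced by any polynomials obeying those relations.

\subsection{Leading order}

As a check, consider the residue of \eqref{BS2} at $q_2^2=0$, with $k^2=0$. There $q_1^2=-2k\cdot q_2$, and the residue factorizes as
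\begin{equation}
-\frac{\lambda^2}{q_1^2}\Big(C_3+i\frac{k\cdot q_2}{\omega_1}C_1\Big)\Big(\tilde C_3+i\frac{k\cdot q_2}{\omega_1}\tilde C_1\Big)\,.\label{res}
\end{equation}
With $v=q_1^2Q_1+2(Q_1\cdot k)q_2$, the rules \eqref{rules} give
\begin{equation}
N_1=(w_2\cdot q_2)\big[\omega_1v-(Q_1\cdot k)(P_1\cdot q_2)k\big]\,,\qquad
N_3=\tfrac i2q_1^2(w_2\cdot q_2)\big[v-(Q_1\cdot q_1)k\big]\,.
\end{equation}
The vector $v$ cancels in the combination
\begin{equation}
N_3+i\frac{k\cdot q_2}{\omega_1}N_1=\frac{iq_1^2\,(w_2\cdot q_2)\Upsilon_1}{2\omega_1}\,k\,,\label{comb}
\end{equation}
and inserting this in \eqref{res} reproduces $ik$ times the residue of \eqref{NLSM2}.

\section{Special Galileon radiation}\label{SG}

It is convenient to use the duality frame in which the special Galileon \cite{HJ} obeys a Monge--Amp\`ere equation; see Refs.~\cite{Novotny,Roest,Brauner} for the underlying geometry. Let $\sigma_r$ be the elementary symmetric polynomials in the eigenvalues of a matrix. The action and its variation are
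\begin{equation}
S_{\rm SG}=-\frac1\lambda\int\ud^dx\sum_{r=1}^d\frac{\pi\,\sigma_r(\partial\partial\pi)}{r+1}\,,\qquad
\delta S_{\rm SG}=-\frac1\lambda\int\ud^dx\,(\Delta-1)\,\delta\pi\,,
\end{equation}
where $\Delta=\det(1+\partial\partial\pi)$.

For fixed covectors $a,a'$, write $h(a,a')=g^{\mu\nu}a_\mu a'_\nu$ and $a^{\sharp\mu}=g^{\mu\nu}a_\nu$. Since $g_{\mu\nu}$ is a Hessian,
\begin{equation}
a^\sharp\cdot\partial\,h(a',a'')\ \text{ is totally symmetric in }a,a',a''\,,\qquad \partial_\mu(\Delta\,g^{\mu\nu})=0\,.\label{hess}
\end{equation}
Define $w_\pm=w\pm\tilde w$, $R=\tilde P^\sharp-w_+$ and $\tilde R=P^\sharp-w_+$. The worldline equations are
\begin{equation}
\dot x=P^\sharp+R=\tilde P^\sharp+\tilde R\,,\qquad \dot p_\mu=-\partial_\mu h(P,\tilde P)\,,\label{SGwl}
\end{equation}
and \eqref{hess} implies
\begin{equation}
\dot{\tilde R}=\tilde R\cdot\partial P^\sharp\,.\label{Rtdot}
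\end{equation}
The field equation is $\Delta=1-\lambda\,\partial_\mu\partial_\nu\s{\tilde P^{\sharp\mu}P^{\sharp\nu}}$. The symmetric parts of $\tilde P^\sharp P^\sharp$ and $R\tilde R$ differ by that of $w_+\dot x$, which drops out by \eqref{parts}. Hence
\begin{equation}
\Delta=1-\partial_\nu S^\nu\,,\qquad S^\nu\equiv\partial_\mu S^{\mu\nu}\,,\qquad S^{\mu\nu}\equiv\lambda\s{R^\mu\tilde R^\nu}\,.\label{SGeom}
\end{equation}
In particular, $\Delta-1$ and $\partial_\mu g^{\mu\nu}$ are localized.

\subsection{Perturbative solutions}

The familiar form of the theory follows from the Galileon duality \cite{dRFT}
\begin{equation}
\hat x=x+\tfrac12\partial\pi\,,\qquad \hat\pi(\hat x)=\pi(x)+\tfrac14(\partial\pi)^2\,,
\end{equation}
which changes the field by products of fields and so preserves the on-shell current. With $\Pi=\frac12\hat\partial\hat\partial\hat\pi$, one has $\ud x=(1-\Pi)\ud\hat x$, $g=(1+\Pi)/(1-\Pi)$ and $\delta\hat\pi(\hat x)=\delta\pi(x)$. The source-free equation becomes
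\begin{equation}
\det(1+\Pi)-\det(1-\Pi)=\square\hat\pi+\tfrac14\sigma_3(\partial\partial\hat\pi)+\dots=0\,.\label{even}
\end{equation}
This is the special Galileon equation, and in four dimensions the dots are absent.

Completing the square in $H_{\rm SG}$ and shifting $p$ by a gradient gives $H=h(p,p)-M^2$, where $M^2=m^2+\frac14w_+(g-1)w_++\frac14w_-(g^{-1}-1)w_-$. The worldline action is therefore
\begin{equation}
-\int M\sqrt{\ud\hat x\,(1-\Pi^2)\,\ud\hat x}\,,\qquad
M^2=m^2+w\frac{2\Pi}{1-\Pi^2}\tilde w+w\frac{\Pi^2}{1-\Pi^2}w+\tilde w\frac{\Pi^2}{1-\Pi^2}\tilde w\,.\label{SGpp}
\end{equation}
The particle is a quadrupole moving in the covariant effective metric of Refs.~\cite{Novotny,BHJJR}. The substitution $(\hat\pi,\tilde w,\lambda)\to(i\hat\pi,-i\tilde w,-\lambda)$ keeps the action real and reverses the sign of the quartic interaction, giving the sign used in Ref.~\cite{CPT}. The integrands are polynomial in $\lambda$ and $\tilde w$, so the theorem covers both signs.

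The field of a single particle is $\pi_\alpha=-\lambda(w_\alpha\cdot q_\alpha)(\tilde w_\alpha\cdot q_\alpha)/q_\alpha^2$. Expanding \eqref{SGpp} to second order in $\Pi$ gives the leading radiation,
\begin{equation}
\J_{\rm SG}=\lambda\,\frac{k\cdot q_2}{2\omega_1^2}\,\Upsilon_1\tilde\Upsilon_1\,\pi_2+(1\leftrightarrow2)\,.\label{SG2}
\end{equation}

\section{Double copy: non-linear sigma model to special Galileon}\label{double}

Apply Lemma \ref{Ldict}, with the vector $\tilde w$, to the equations of Section \ref{NLSM}. The current $j^\mu$ becomes a vector field $j^{\mu\nu}\partial_\nu$. In terms of $E^{\mu\nu}=\eta^{\mu\nu}+j^{\mu\nu}$ and $E^\mu=E^{\mu\nu}\partial_\nu$, equations \eqref{NLSMeom} become
\begin{equation}
[E^\mu,E^\nu]=0\,,\qquad
\partial_\mu E^{\mu\nu}=\lambda\,\delta^\rho\partial_\mu\partial_\sigma\s{R^\mu(e_\rho^\sigma\tilde Q^\nu-e_\rho^\nu\tilde Q^\sigma)}\,.\label{copy2}
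\end{equation}
We construct their solution from the Galileon solution by setting
\begin{equation}
y_\mu=x_\mu+\partial_\mu\pi+g_{\mu\nu}S^\nu\,,\qquad E^\mu=\partial/\partial y_\mu\,.
\end{equation}
The first equation in \eqref{copy2} then holds identically. Dropping products of localized fields and using \eqref{hess} and \eqref{SGeom}, we find
\begin{equation}
\det\frac{\partial y^\mu}{\partial x^\nu}\simeq\Delta+\partial_\nu(\Delta S^\nu)\simeq1\,,\qquad
E^{\mu\nu}\simeq g^{\mu\nu}-g^{\mu\kappa}\partial_\kappa S^\nu+S^\kappa\partial_\kappa g^{\mu\nu}\,.\label{Eg}
\end{equation}
The first relation implies $\partial_\nu E^{\mu\nu}\simeq0$. The left-hand side of the second equation in \eqref{copy2} is therefore
\begin{equation}
\partial_\sigma E^{\sigma\nu}\simeq\partial_\sigma(E^{\sigma\nu}-E^{\nu\sigma})\simeq-\partial_\sigma\big(g^{\sigma\kappa}\partial_\kappa S^\nu-g^{\nu\kappa}\partial_\kappa S^\sigma\big)\,.\label{LHS2}
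\end{equation}

For the right-hand side we need the worldline equations, in which we may replace $E^{\mu\nu}$ by $g^{\mu\nu}$. They read
\begin{equation}
\dot X=P^\sharp+R\,,\quad R=\tilde P^\sharp-w_++\tilde Q\cdot\partial\theta^\sharp\,,\quad
\dot p_\mu=-\partial_\mu h(P,\tilde P)-\tilde Q\cdot\partial\,\partial_\mu h(P,\theta)\,,
\end{equation}
with $\tilde Q,e_\rho,\theta$ transported by the vector field $P^\sharp$. At $\vartheta=0$ they reduce to \eqref{SGwl}, and $\tilde Q=\tilde R$ by \eqref{Rtdot}. We claim that the variation is
\begin{equation}
\delta X=\theta^\sharp\,,\qquad \delta p_\mu=\dot\theta_\mu=-\partial_\mu h(\theta,P)\,.\label{var2}
\end{equation}
With this ansatz, the symmetry \eqref{hess} gives, for any fixed $a$,
\begin{align}
a\cdot\delta P^\sharp&=\theta^\sharp\cdot\partial h(a,P)-a^\sharp\cdot\partial h(\theta,P)=0\,,\\
a\cdot\delta R&=(\tilde P^\sharp-P^\sharp+\tilde R)\cdot\partial h(a,\theta)=R\cdot\partial h(a,\theta)\,,\label{dR}\\
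\tfrac{\ud}{\ud s}(a\cdot\theta^\sharp)&=(P^\sharp+R)\cdot\partial h(a,\theta)-a^\sharp\cdot\partial h(\theta,P)=R\cdot\partial h(a,\theta)\,.
\end{align}
The linearized equation for $X$ thus holds. For $p$, the difference between $\ddot\theta_\mu$ and the variation of the force is
\begin{multline}
\theta^\sharp\cdot\partial\,\partial_\mu h(P,\tilde P)-\partial_\mu h(\theta,\dot p)-\tilde P^\sharp\cdot\partial\,\partial_\mu h(\theta,P)+\partial_\mu h(\dot\theta,\tilde P)\\
=\partial_\mu\big[\theta^\sharp\cdot\partial h(P,\tilde P)-\tilde P^\sharp\cdot\partial h(\theta,P)\big]=0\,.
\end{multline}
This proves \eqref{var2}.

The transport matrix $\Omega^\nu{}_\kappa=P_\mu\partial_\kappa g^{\mu\nu}$ has
\begin{equation}
W^{\sigma\nu}{}_\kappa=P_\mu\big(g^{\sigma\tau}\partial_\tau\partial_\kappa g^{\mu\nu}-\partial_\kappa g^{\tau\nu}\,\partial_\tau g^{\mu\sigma}\big)\,.
\end{equation}
Antisymmetrizing in $\sigma,\nu$ gives $P_\mu\partial_\kappa(g^{\sigma\tau}\partial_\tau g^{\mu\nu}-g^{\nu\tau}\partial_\tau g^{\mu\sigma})$, which vanishes by \eqref{hess}. Since also $\partial\cdot P^\sharp\simeq0$, Lemma \ref{Lsym} shows that only $R$ and $X$ need to be varied in \eqref{copy2}. By \eqref{dual}, \eqref{var2} and \eqref{dR}, its right-hand side is
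\begin{equation}
\simeq\partial_\sigma\partial_\mu\big[S^{\kappa\nu}\partial_\kappa g^{\mu\sigma}-\partial_\kappa(g^{\kappa\sigma}S^{\mu\nu})-(\sigma\leftrightarrow\nu)\big]
=-\partial_\sigma\partial_\kappa\big(g^{\kappa\sigma}S^\nu-g^{\kappa\nu}S^\sigma\big)\,.
\end{equation}
This agrees with \eqref{LHS2} up to contact terms, because $\partial_\kappa g^{\kappa\sigma}$ is localized.

By Lemma \ref{Lcontact}, replacing $C_i$ by $\tilde N_i^\nu$ in $j^\mu$ gives $E^{\mu\nu}-\eta^{\mu\nu}$ up to contact terms. According to \eqref{Eg}, this is $-\partial^\mu\partial^\nu\pi$ plus sources and products of fields, so its on-shell current is $k^\mu k^\nu\J_{\rm SG}$. Making the same replacement in \eqref{T1}, as we showed is allowed, proves \eqref{T2}.

\subsection{Leading order and the quartic vertex}

Inserting \eqref{comb} in both factors of \eqref{res} reproduces $k^\mu k^\nu$ times the residue of \eqref{SG2}.

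The self-interaction first appears for $n=3$, on the triple pole $q_1^2=q_2^2=q_3^2=0$. Only the three double commutators contribute there, and each leaf is $(w_\alpha\cdot q_\alpha)q_\alpha$. Let $s_{\alpha\beta}=q_\alpha\cdot q_\beta$, so that $s_{12}+s_{23}+s_{13}=0$ on shell. Rule \eqref{rule1} gives
\begin{equation}
[[q_1,q_2],q_3]=-s_{12}v_3\,,\qquad v_3=(s_{23}-s_{13})q_3+s_{12}(q_2-q_1)\,,
\end{equation}
and its cyclic images. One checks that $v_3=v_1-s_{13}k$ and $v_2=v_1+s_{12}k$. Including the propagators $1/2s_{\alpha\beta}$, the double copy on this pole is
\begin{equation}
-\tfrac12\big(s_{12}v_3^\mu v_3^\nu+s_{23}v_1^\mu v_1^\nu+s_{13}v_2^\mu v_2^\nu\big)\pi_1\pi_2\pi_3=\tfrac12s_{12}s_{23}s_{13}\,\pi_1\pi_2\pi_3\,k^\mu k^\nu\,.
\end{equation}
This is $k^\mu k^\nu$ times the trilinear part of $-\frac14\sigma_3(\partial\partial\hat\pi)$, as \eqref{even} requires.

\section{Double copy: Yang--Mills to Born--Infeld}\label{BI}

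In this section $I,J,L$ are also Lorentz indices. The Yang--Mills Lagrangian $-F^2/4\lambda$, coupled to colored particles \cite{Wong}, gives $D_IF^{IJ}=-2\lambda\s{c\,u^J}$, where $u=p+\bar c(A)$ and $\dot x=2u$. We define $\J_{\rm YM}$ by solving these equations in Lorenz gauge. By Lemma \ref{Ldict}, the replacement $C_i\to N_i$ turns $\partial^I+A^I$ into vector fields $E^I$ that satisfy
\begin{equation}
[E_I,[E^I,E^J]]^\mu=-\frac{2\lambda}{\varrho}\,\delta^\rho\partial_\nu\s{u^J(e_\rho^\nu Q^\mu-e_\rho^\mu Q^\nu)}\,,\qquad u^I=\bar c(E^I)-w^I\,,\label{copy3}
\end{equation}
with $\varrho=1$. The particle and all of its data are carried by the flow of $2u_IE^I$. In this form the equations hold in any coordinates, provided $\varrho\,\ud^dx$ is the volume form.

\subsection{Born--Infeld radiation}

Now let $F=\ud\mathcal{A}$ be an abelian field strength. The Born--Infeld Lagrangian is $-\varrho/\lambda$ with $\varrho=\sqrt{\det(1+F)}$. Define the matrices
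\begin{equation}
E=(1+F)^{-1},\quad G=E^TE=\tfrac12(E+E^T)\,,\quad O=2E-1\,,\quad K_L=2E\,\partial_LF\,E^T=-\partial_LO\,O^{-1}.
\end{equation}
The matrix $O$ is a Lorentz transformation, $K$ is a flat connection, and $G$ is the inverse open string metric \cite{SW}. The Hamiltonian can be written as $H_{\rm BI}=(p-Fw)\,G\,(p-Fw)-m^2$, and describes a dipole $w$ moving in that metric.

Set $E^I=E^{I\nu}\partial_\nu$, $\E_\nu=G^{\sigma\kappa}\partial_\kappa F_{\sigma\nu}$ and $\D^J=(E\E)^J=\frac12E_I{}^\nu K_\nu^{IJ}$. From $\partial E=-E\,\partial F\,E$ and the Bianchi identity,
\begin{gather}
\partial_\nu(\varrho E^{I\nu})=\varrho\,\D^I\,,\qquad \varrho^{-1}\partial_I(\varrho E^{I\nu})=E_I{}^\kappa\partial_\kappa E^{I\nu}=-(E^T\E)^\nu\,,\label{divs}\\
\F^{IJ}\equiv[E^I,E^J]=\tfrac12K_L^{IJ}E^L\,.\label{comm}
\end{gather}
The coefficient of $E^L$ in $[E_I,\F^{IJ}]$ is thus $\frac12E_I{}^\nu\partial_\nu K_L^{IJ}+\frac14(K_L)_I{}^\nu K_\nu^{IJ}$. Substitute $\partial_\nu K_L=\partial_LK_\nu-[K_\nu,K_L]$ and use $\partial_LE=\frac12K_L-K_LE$. All terms that do not contain $\D$ cancel, leaving
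\begin{equation}
[E_I,\F^{IJ}]=(\partial_L\D^J)E^L-2\D_I\F^{IJ}\,.\label{YMid}
\end{equation}

On the worldline define $v=EP$, $u=v-w$ and $R=E^T(P-2w)$. The equations of motion are
\begin{equation}
\dot x=2E^Tu=v+R\,,\quad \dot P_L=R^\mu\partial_LF_{\mu\nu}v^\nu\,,\quad
\varrho\,(G\E)^\nu=-\lambda\,\partial_\mu\s{R^\mu v^\nu-R^\nu v^\mu}\,.\label{BIeom}
\end{equation}
In particular, $\E$ is localized. We define $\J_{\rm BI}$ as the current of $\mathcal{A}$ in Lorenz gauge.

To obtain $\D$, multiply the last equation by $(1+F)^T$ and move this matrix inside the derivative, using $(1+F)^TR=P-2w$ and $(1+F)^Tv=2v-P$. By the Bianchi identity and \eqref{parts}, the leftover term is $-\lambda\s{\dot P_I}=-\lambda\,\partial_\mu\s{(P-2w)_I\dot x^\mu}$. The sum is
\begin{equation}
\varrho\,\D^I=-\partial_\mu(\varrho S^{I\mu})\,,\qquad S^{I\mu}\equiv\frac{2\lambda}{\varrho}\s{u^IR^\mu}\,.\label{DS}
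\end{equation}
Hence the vector fields $\hat E^I=E^I+S^{I\mu}\partial_\mu$ preserve $\varrho\,\ud^dx$. We will show that they solve \eqref{copy3} up to contact terms.

\subsection{Variation of the worldline}

We may use $E^I$ in place of $\hat E^I$ on the worldline. Write transported vectors as $V=V_LE^L$, and set $\tau^I=\theta(E^I)$. By \eqref{comm}, the worldline equations are
\begin{equation}
\dot X=(1+O^T)u\,,\quad \dot u=-(v^LK_L+\tau^LQ\cdot\partial K_L)u\,,\quad \dot V_L=(K_Lu)^JV_J\,,\quad \dot\tau=-Bu\,,
\end{equation}
where $v=u+w$ and $B=\tau^LK_L$. At $\vartheta=0$ they describe the motion \eqref{BIeom}. The frame components of $R$ are $P-2w$, and these obey the transport equation, so $Q=R$. The variation is
\begin{equation}
\delta X^\mu=\tau^\mu\,,\qquad \delta u=\dot\tau=-Bu\,.\label{var3}
\end{equation}
Indeed, $\delta O=-BO$ implies $\delta(O^Tu)=0$, which gives the linearized equation for $X$. The one for $u$ is the identity \eqref{key} with $(j,P,\theta)$ replaced by $(K,v,\tau)$.

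The variation of the transport matrix is $\tau^I(\partial_IK_L-K_LK_I)u$, and the expression in parentheses is symmetric in $I,L$ by flatness. Lemma \ref{Lsym} therefore applies in the frame $E^L$. The flow preserves $\varrho\,\ud^dx$ up to contact terms and $\det E=\varrho^{-2}$, so $\det(e_{\rho L})\simeq\varrho$. Equation \eqref{sym} then gives $\delta^\rho e_{\rho L}\simeq\partial_L\log\varrho$, and by \eqref{divs} the coordinate components obey
\begin{equation}
\delta^\rho e_\rho^\nu\simeq\varrho^{-1}\partial_L(\varrho E^{L\nu})\simeq0\,.
\end{equation}
Let $\Psi$ be a two-form. In $\Psi_{\nu\kappa}e^\nu_\rho\delta^\rho Q^\kappa$ the variation of the frame components of $Q$ drops out by \eqref{sym}. What remains is
\begin{equation}
E^{I\nu}Q_L\,\partial_IE^{L\kappa}\,\Psi_{\nu\kappa}=-\tfrac12R^\mu(E^T\partial_\mu F\,E)^{\nu\kappa}\Psi_{\nu\kappa}\,,
\end{equation}
by the Bianchi identity. Finally, \eqref{var3} gives $e_\rho\,\delta^\rho u^J=2u_I\F^{IJ}$. Altogether,
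\begin{gather}
\delta^\rho\big[u^J\Psi(e_\rho,Q)\big]\simeq u^JR^\mu\Gamma_\mu+2u_I\Psi(\F^{IJ},R)\,,\label{RHS3}\\
\Gamma_\mu\equiv E^{\kappa\nu}\partial_\kappa\Psi_{\nu\mu}-\tfrac12(E^T\partial_\mu F\,E)^{\nu\kappa}\Psi_{\nu\kappa}\,.
\end{gather}

\subsection{The field equation}

Contract \eqref{copy3} with an arbitrary plane-wave one-form $\psi$, and integrate with $\varrho\,\ud^dx$. Let $\Psi=\ud\psi$. The right-hand side becomes $2\lambda\int\ud^dx\,\s{\cdots}$, with \eqref{RHS3} inside the brackets. For the left-hand side, \eqref{YMid} and the Jacobi identity give
\begin{equation}
[\hat E_I,[\hat E^I,\hat E^J]]\simeq(\partial_L\D^J)E^L+[E_I,[E^I,S^J]]-2\D_I\F^{IJ}+2[S_I,\F^{IJ}]+[[E_I,S^I],E^J]\,.\label{LHS3}
\end{equation}
The divergences of $E^I$ and $\F^{IJ}$ are localized. Up to contact terms, a bracket with either can therefore be moved onto $\psi$ as minus a Lie derivative.

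In this way $[E_I,S^I]$ produces the worldline integral of $\frac{\ud}{\ud s}\psi(R)$, because $R$ is transported. So $[E_I,S^I]\simeq0$, and the last term in \eqref{LHS3} drops out. By \eqref{DS} and Cartan's formula, the third and fourth terms give $2u_I\Psi(\F^{IJ},R)$ inside the brackets. The first two give
\begin{equation}
u^J(\Lie_{E_I}\Lie_{E^I}\psi-\ud\chi)(R)\,,\qquad \chi=\varrho^{-1}\partial_\sigma(\varrho E^{\sigma\nu}\psi_\nu)\,.
\end{equation}

It remains to identify this one-form with $\Gamma$. Write $\Lie_{E_I}\Lie_{E^I}\psi=\ud\big(E_I(\psi(E^I))\big)+\Lie_{E_I}\iota_{E^I}\Psi$. On the worldline, where $\E\simeq0$, equations \eqref{divs} give
\begin{equation}
\chi-E_I(\psi(E^I))\simeq\tfrac12E^{\sigma\nu}\Psi_{\sigma\nu}\,,\qquad
(\Lie_{E_I}\iota_{E^I}\Psi)_\mu\simeq G^{\kappa\nu}\partial_\kappa\Psi_{\nu\mu}+(E^T\partial_\mu E)^{\nu\kappa}\Psi_{\nu\kappa}\,.
\end{equation}
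Since $\ud\Psi=0$, we have $-\frac12E^{\sigma\nu}\partial_\mu\Psi_{\sigma\nu}=(E-G)^{\kappa\nu}\partial_\kappa\Psi_{\nu\mu}$. Also $(E^T-\frac12)\partial_\mu E=-\frac12E^T\partial_\mu F\,E$. The terms thus add up to $\Gamma_\mu$, and \eqref{copy3} holds up to contact terms.

To reach Lorenz gauge, change coordinates by $x\to x+\zeta$ so that $\partial_I\hat E^{I\nu}=0$. This condition has the form $\square\zeta^\nu=\dots$ and is solved recursively. In the new coordinates, $\partial_\nu(\varrho\hat E^{I\nu})=0$ implies $\partial_I(\hat E^{I\nu}\partial_\nu\log\varrho)=0$, whose only recursive solution is $\varrho=1$. By Lemma \ref{Lcontact}, $\hat E^{I\nu}-\eta^{I\nu}$ is then the Yang--Mills solution with $C_i\to N_i^\nu$, up to contact terms. Apart from sources and products of fields, it equals $\partial^\nu\mathcal{A}^I+\partial^I(\zeta^\nu-\mathcal{A}^\nu)$. Contracting its on-shell current with $\varepsilon_I$ removes the second term and gives \eqref{T3}. This completes the proof of the theorem.

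\section{Discussion and outlook}\label{end}

We have shown that two fixed replacement rules generate the radiation integrands of pions, special Galileons and Born--Infeld photons at all orders. The step that makes this possible is the source \eqref{ksource}. It is a derivative along a family of worldlines, and in each theory the corresponding variation of the trajectory is a local expression in the fields and the transported covector.

The proofs contain further information. In the two scalar maps, the worldline equations at $\vartheta=0$ are those of the target theory. The canonical momenta of the particles are therefore mapped as well, with $\bar c_\alpha(C_i)\to P_\alpha\cdot N_i$ on the observed worldline. Without particles there are no contact terms, and the identities are exact. The inverse Hessian $g^{\mu\nu}$ of any Galileon solution, and the frame $(1+F)^{-1}$ of any Born--Infeld solution in coordinates of unit volume, then solve the equations proposed in Ref.~\cite{CM}.

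The theorem concerns integrands, and we have not evaluated the integrals that give waveforms. It also concerns the specific couplings \eqref{Hs}, in which the vectors $w$ and $\tilde w$ do not rotate. It would be interesting to classify all worldline couplings compatible with the duality, including bodies with finite moments of inertia. The corresponding problem for Yang--Mills theory and gravity is not solved here. Our argument shows what would suffice there: a kinematic Lie algebra together with an analogue of the vertex \eqref{rule2}.

\end{document}
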